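\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\hknm}{\cH^k(n,M)}
\newcommand{\hknp}{\cH^k(n,p)}

\begin{document}
\title[A short proof of the hitting time for high-order connectivity]{A short proof of the hitting time theorem for high-order connectivity in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooley, Kang and Koch proved that, with high probability, the random $k$-uniform hypergraph process is $j$-connected as soon as its edges cover every set of $j$ vertices. We give a short, self-contained proof for all $1\le j\le k-1$. It consists of a second moment estimate for uncovered $j$-sets and one union bound over partitions of the vertex set. The threshold for $j$-connectivity follows as well.
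\end{abstract}

\maketitle
\noindent Keywords: \emph{random hypergraphs, connectivity, hitting time, links}\\
Mathematics Subject Classification: 05C65, 05C80

\section{Introduction}

\subsection{Preliminaries and main results}
A connected graph on at least two vertices has no isolated vertex. Bollob\'as and Thomason~\cite{BT85} showed that when edges arrive in random order, this necessary condition is almost always sufficient at the very first step at which it holds. This note concerns the analogue for hypergraphs.

Fix integers $k\ge2$ and $1\le j\le k-1$, and let $H$ be a $k$-uniform hypergraph on $[n]=\{1,\dots,n\}$, where $n>k$. Sets $J,J'$ of $j$ vertices (\emph{$j$-sets}) are \emph{$j$-connected} in $H$ if $J=J'$, or if $H$ has edges $E_1,\dots,E_m$ with
\[
J\subseteq E_1,\qquad J'\subseteq E_m,\qquad |E_i\cap E_{i+1}|\ge j\quad\text{for }1\le i<m.
\]
This is an equivalence relation. Its classes are the \emph{$j$-components}, and $H$ is \emph{$j$-connected} if there is only one. A $j$-set that lies in no edge is \emph{isolated}, and forms a $j$-component by itself.

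To obtain the \emph{random hypergraph process} $\{\hknm\}_M$, list the $k$-subsets of $[n]$ in uniformly random order and take the first $M$ as the edges of $\hknm$. Let $\tau_i$ be the least $M$ for which $\hknm$ has no isolated $j$-set, and let $\tau_c$ be the least $M$ for which it is $j$-connected. Clearly $\tau_i\le\tau_c$. An event holds \emph{with high probability} (\emph{whp}) if its probability tends to $1$ as $n\to\infty$. We give a new proof of the main theorem of Cooley, Kang and Koch~\cite{CKK16}.

\begin{theorem}\label{thm:main}
For all fixed $k\ge2$ and $1\le j\le k-1$, whp $\tau_c=\tau_i$.
\end{theorem}

The case $k=2$ is the result of~\cite{BT85}. The case $j=1$ is contained in work of Poole~\cite{Poole15}, and the case $j=k-1$ is due to Kahle and Pittel~\cite{KP16}.

The proof also recovers the threshold, determined in~\cite{CKK16}, for the \emph{binomial model} $\hknp$, in which $k$-sets are edges independently with probability~$p$.

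\begin{cor}\label{cor:threshold}
Let $p=(j\log n+c_n)/\binom{n}{k-j}\in[0,1]$.
\begin{enumerate}
\item If $c_n\to-\infty$, then whp $\hknp$ has an isolated $j$-set.
\item If $c_n\to\infty$, then whp $\hknp$ is $j$-connected.
\end{enumerate}
\end{cor}

\subsection{Methods}
The difficulty in~\cite{CKK16} is that a $j$-component can be spread very unevenly over the vertices. The proof there obtains an evenly spread part of the giant component from the analysis of a breadth-first search in~\cite{CKK18}. It then counts small connected hypergraphs to exclude other non-trivial components, and transfers these estimates from $\hknp$ to each step of the process in the critical window.

We avoid studying the shape of components. The \emph{link} of a $(j-1)$-set $I$ is the hypergraph on $[n]\setminus I$ with an edge $E\setminus I$ for each edge $E\supseteq I$. If all these links are connected in the ordinary sense, then the hypergraph is $j$-connected, and we show that whp they are all connected at step $\tau_i$. A disconnected link is witnessed by $I$ and a set of $a\le n/2$ vertices, so there are at most $n^{j-1+a}/a!\le n^{ja}/a!$ witnesses of size $a$. For small $a$, each has probability roughly $n^{-ja}$. At step $\tau_i$ the $a$ vertices must also span an edge of the link, and this gains a further factor of almost $1/n$.

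The closest earlier argument is that of Kahle and Pittel~\cite{KP16} for $j=k-1$, which already uses both links and the exponential birth times of Section~\ref{sec:coupling}. They induct through vertex links, down to an estimate for random graphs, to show that there is only one non-trivial component. They then follow the isolated sets as these join it. Hoffman, Kahle and Paquette~\cite{HKP21} use spectral gaps of the links of $(k-2)$-sets to prove hitting time results for rational cohomology. The union bound over cuts is the classical approach to the connectivity of random graphs, going back to Erd\H{o}s and R\'enyi~\cite{ER59}. Our contribution is to apply one such bound to all links of $(j-1)$-sets at once, in a form that covers the hitting time directly. This handles every $j$ and $k$ without induction, and uses no result from the papers cited.

\subsection{Notation and definitions}
Throughout, $n$ is large in terms of $k$, and implicit constants depend only on $k$. We write $D:=\binom{n-j}{k-j}\ge n-j$ for the number of $k$-sets containing a given $j$-set.

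A \emph{cut} is a partition $(I,A,B)$ of $[n]$ with $|I|=j-1$ and $1\le|A|\le|B|$. (If $j=1$, then $I$ is empty.) A $k$-set containing $I$ is \emph{crossing} for this cut if it meets both $A$ and $B$, and \emph{inner} if it is contained in $I\cup A$.

\section{Coupling of $\hknm$ and $\hknp$}\label{sec:coupling}

Give the $k$-sets independent exponential \emph{birth times} with mean $D$, and let $\cH_t$ consist of those born by time $t$. For every family $\cF$ of $k$-sets,
\begin{equation}\label{eq:void}
\Pr(\text{no member of $\cF$ is an edge of $\cH_t$})=e^{-t|\cF|/D}.
\end{equation}
The hypergraph $\cH_t$ has the distribution of $\hknp$ with $p=1-e^{-t/D}$. The birth times are almost surely distinct and their order is uniformly random, so we may use this order to define the process $\{\hknm\}_M$. If $T$ is the first time at which no $j$-set is isolated, then $\cH_T=\cH^k(n,\tau_i)$.

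Fix any $\omega=\omega(n)\to\infty$ with $\omega\le\frac12\log\log n$, and set
\[
t_-:=j\log n-\omega,\qquad t_+:=j\log n+\omega.
\]

\section{Isolated $j$-sets}\label{sec:isolated}

\begin{lemma}\label{lem:window}
Whp $t_-<T\le t_+$.
\end{lemma}

\begin{proof}
Let $X_\pm$ count the isolated $j$-sets of $\cH_{t_\pm}$. By~\eqref{eq:void},
\[
\EE X_\pm=\binom nj e^{-t_\pm}=(1+o(1))\frac{e^{\mp\omega}}{j!}.
\]
Thus $\EE X_+\to0$, so whp $X_+=0$, that is, $T\le t_+$.

Two distinct $j$-sets lie together in at most $\binom{n-j-1}{k-j-1}=O(D/n)$ of the $k$-sets. By~\eqref{eq:void}, both are isolated in $\cH_{t_-}$ with probability at most $e^{-2t_-+O(t_-/n)}=(1+o(1))e^{-2t_-}$. Hence
\[
\EE X_-^2\le \EE X_-+(1+o(1))(\EE X_-)^2.
\]
Since $\EE X_-\to\infty$, Chebyshev's inequality shows that whp $X_->0$, that is, $T>t_-$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with a deterministic observation.

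\begin{lemma}\label{lem:cuts}
A $k$-uniform hypergraph on $[n]$ in which every cut has a crossing edge is $j$-connected.
\end{lemma}

\begin{proof}
Any $j$-set can be turned into any other by exchanging one vertex at a time. It therefore suffices to show that $J$ and $J'$ are $j$-connected whenever $I:=J\cap J'$ has $j-1$ elements. Suppose they are not. Split the vertices $v\notin I$ into two classes according to whether $I\cup\{v\}$ is $j$-connected to $J$. Both classes are non-empty, so together with $I$ they form a cut. A crossing edge contains $I\cup\{u\}$ and $I\cup\{v\}$ for some $u,v$ in different classes. But then these two $j$-sets are $j$-connected, a contradiction.
\end{proof}

Call a cut \emph{bad} if it has no crossing edge in $\cH_{t_-}$ and has an inner edge in $\cH_{t_+}$.

\begin{lemma}\label{lem:bad}
Whp no cut is bad.
\end{lemma}

\begin{proof}
Consider a cut $(I,A,B)$ with $|A|=a$, so that $a\le n/2$ and $|B|=n-j+1-a$. Adding one vertex of $A$ and $k-j$ vertices of $B$ to $I$ gives a crossing $k$-set. There are thus at least $aqD$ crossing $k$-sets, where, for $n\ge4k$,
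\[
q:=\frac1D\binom{n-j+1-a}{k-j}=\prod_{i=j}^{k-1}\Bigl(1-\frac{a-1}{n-i}\Bigr)\ge\Bigl(1-\frac{4a}{3n}\Bigr)^{k}\ge\max\Bigl\{3^{-k},\,1-\frac{2ka}{n}\Bigr\}.
\]
By~\eqref{eq:void}, the cut has no crossing edge in $\cH_{t_-}$ with probability at most $e^{-aqt_-}$.

\smallskip
\noindent\textbf{Case 1:} $at_-\ge2\cdot3^kn$.

Since $q\ge3^{-k}$, we have $e^{-aqt_-}\le e^{-2n}$. There are at most $3^n$ cuts altogether, so the expected number of bad cuts in this case is at most $3^ne^{-2n}=o(1)$.

\smallskip
\noindent\textbf{Case 2:} $at_-<2\cdot3^kn$.

Now $qt_-\ge t_--2kat_-/n\ge t_--4k3^k$. With the constant $C:=e^{4k3^k}$, this gives
\[
e^{-aqt_-}\le\bigl(Ce^{\omega}n^{-j}\bigr)^a.
\]
There are at most $2^a$ inner $k$-sets, and each is born by time $t_+$ with probability at most $t_+/D$. No inner $k$-set is crossing, so the two conditions defining a bad cut are independent. The number of cuts with $|A|=a$ is at most $n^{j-1}n^a/a!\le n^{ja}/a!$. Hence the expected number of bad cuts in this case is at most
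\[
\sum_{a\ge1}\frac{n^{ja}}{a!}\cdot\bigl(Ce^{\omega}n^{-j}\bigr)^a\cdot\frac{2^at_+}{D}
\le\frac{t_+}{D}\exp(2Ce^{\omega})
=O\Bigl(\frac{\log n}{n}\Bigr)e^{2C\sqrt{\log n}}=o(1).
\]
Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:window} and~\ref{lem:bad}, whp $\cH_{t_-}\subseteq\cH_T\subseteq\cH_{t_+}$ and no cut is bad. Assume that this holds, and suppose that some cut $(I,A,B)$ has no crossing edge in $\cH_T$. Pick $v\in A$. As $\cH_T$ has no isolated $j$-set, one of its edges contains $I\cup\{v\}$. This edge is not crossing, so it is inner. Then the cut is bad, a contradiction.

Thus every cut has a crossing edge in $\cH_T=\cH^k(n,\tau_i)$, and this hypergraph is $j$-connected by Lemma~\ref{lem:cuts}. Hence $\tau_c=\tau_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Take $\omega=\frac12\min\{|c_n|,\log\log n\}$ and $p_\pm:=1-e^{-t_\pm/D}$. By Lemma~\ref{lem:window} and Theorem~\ref{thm:main}, whp $\cH^k(n,p_-)$ has an isolated $j$-set and $\cH^k(n,p_+)$ is $j$-connected. Since $p_\pm\binom n{k-j}=j\log n\pm\omega+o(1)$, for large $n$ we have $p\le p_-$ in~(1) and $p\ge p_+$ in~(2). Both claims follow by monotonicity.
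\end{proof}

\section{Concluding remark}
The proof shows that whp every cut has a crossing edge at step $\tau_i$. In other words, whp the link of every $(j-1)$-set is already connected at that step. For $j\ge2$ this is a stronger property than $j$-connectivity, and the three properties of having no isolated $j$-set, being $j$-connected, and having all these links connected whp have the same hitting time.

\end{document}
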